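\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rel}[1]{\mathrel{#1}}

\title[Universality of effectively inseparable pre-lattices]
{A short proof that effectively inseparable pre-lattices are universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrews and Sorbi proved that every c.e.\ pre-order is computably reducible
to the pre-ordering relation of any effectively inseparable pre-lattice,
distributive or not. We give a short self-contained proof
(Theorem~\ref{thm:main}). A single recursive formula, verified by an
induction with two cases, produces order-preserving maps into the
pre-lattice (Lemma~\ref{lem:monotone}), and the Recursion Theorem turns one
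of these maps into a reduction. Local universality follows
(Corollary~\ref{cor:local}).
\end{abstract}

\maketitle

\section{Introduction}

A \emph{reduction} of a pre-order $R$ to a pre-order $S$, both on the set
$\omega$ of natural numbers, is a computable function $f$ satisfying
\[
x \rel{R} y \;\Leftrightarrow\; f(x) \rel{S} f(y)
\]
for all $x,y$. A computably enumerable (c.e.) pre-order is \emph{universal}
if all c.e.\ pre-orders have reductions to it. The motivating example is
provable implication in a consistent c.e.\ theory of arithmetic. Its
universality depends on very little: conjunction, disjunction, and the
effective inseparability of the refutable sentences from the provable ones.
The following definitions isolate these features.

\begin{defn}
A \emph{c.e.\ pre-lattice} $L=\langle\omega,\wedge,\vee,\leq_L\rangle$
consists of a c.e.\ pre-order $\leq_L$ and two computable operations such
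that $x\wedge y$ is a greatest lower bound and $x\vee y$ is a least upper
bound of $x,y$. We write $\equiv_L$ for the equivalence relation induced by
$\leq_L$, and $[x]_L$ for the class of $x$. The pre-lattice is
\emph{bounded} if it comes with numbers $0_L,1_L$ such that
$0_L\leq_L x\leq_L 1_L$ for all $x$.
\end{defn}

\begin{defn}
Disjoint sets $X,Y\subseteq\omega$ are \emph{effectively inseparable}
(\emph{e.i.}) if they have a \emph{productive function}: a partial computable
$p$ such that $p(u,v)$ is defined and lies outside $W_u\cup W_v$ whenever
$W_u\supseteq X$ and $W_v\supseteq Y$ are disjoint. An \emph{e.i.\
pre-lattice} is a bounded c.e.\ pre-lattice in which $[0_L]_L$ and $[1_L]_L$
are disjoint and e.i.
\end{defn}

Building on Pour-El and Kripke~\cite{PK}, Montagna and Sorbi~\cite{MS} proved
universality for e.i.\ Boolean pre-algebras; see~\cite{IMNN} for the higher
levels of the arithmetical hierarchy. For e.i.\ pre-lattices they obtained
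reductions of the decidable pre-orders, and left the c.e.\ case open. It was
settled by Andrews and Sorbi~\cite[Theorem~4.2]{AS}, who showed that the
pre-ordering relation of every e.i.\ pre-lattice is universal.

Their proof is the only one we know of, and we describe it as it stands in
the arXiv version of~\cite{AS}. It first shows that $\equiv_L$ is uniformly
finitely precomplete. Next it attaches to each $n$ a finite partial order
whose nodes are the possible pre-orders on $\{0,\dots,n-1\}$, each with a
possible position for $n$, and gives every node its own element of $L$ and
its own index from the Recursion Theorem. A construction in stages moves the
image of $n$ through these nodes, using a sped-up enumeration of $\leq_L$. If
an unwanted inequality appears, a separate procedure, checked by an extremal
argument, drives some images to $1_L$ and others to $0_L$.

Here we replace this construction by the formula
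\[
f(n)=\bigvee_{\emptyset\neq U\subseteq\{0,\dots,n-1\}}
\Bigl(c(U,n)\wedge\bigwedge_{i\in U}f(i)\Bigr),
\]
where the coefficients $c(U,n)$ come directly from the productive function.
That $f$ preserves order is proved by induction on $n$, with no reference to
stages (Lemma~\ref{lem:monotone}). To exclude unwanted inequalities we add
two pairs to the pre-order being mapped and apply the same lemma
(Theorem~\ref{thm:main}). Finite precompleteness, the auxiliary partial
orders, the speed-up and the extremal argument are not needed.
Section~\ref{sct:local} deduces the local form of the
theorem~\cite[Corollary~5.3]{AS}. We do not revisit the separate theorem
of~\cite{AS} on uniform density.

Several ingredients are borrowed. Lemma~\ref{lem:coefficients} is a form of
Smullyan's theorem on reducing disjoint c.e.\ pairs to an e.i.\
pair~\cite{Smullyan}. The formula for $f$ is a complement-free relative of
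the disjunctive normal forms used in the Boolean case, which goes back
to~\cite{PK}; joins of terms with controlled coefficients also appear in the
proof of finite precompleteness in~\cite{AS}. Waiting for an error and then
forcing a collapse is the idea of action $\diamondsuit$ in~\cite{AS}, and is
familiar from c.e.\ equivalence relations~\cite{BS,ALMNSS}. The
simplification comes from Lemma~\ref{lem:monotone}, whose two rules for the
coefficients make the normal form work without complements or
distributivity.

\subsection{Notation and standard tools}
We write $W_e$ for the $e$-th c.e.\ set, and identify tuples and finite sets
with their canonical codes. Finite meets and joins are computed in some fixed
order. We use only the following facts from computability theory, all of
which hold uniformly in indices (see~\cite{Rogers,Smullyan}).
\begin{itemize}
\item \emph{Reduction Principle.} Any c.e.\ sets $A,B$ have disjoint c.e.\
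subsets $A'\subseteq A$, $B'\subseteq B$ with $A'\cup B'=A\cup B$. (Assign
each number to the set in which it appears first.)
\item \emph{Recursion Theorem.} For every c.e.\ relation $S$ there is an $e$
with $W_e=\{y:S(y,e)\}$.
\item \emph{Double Recursion Theorem, with a parameter.} For all c.e.\
relations $S,T$ there are computable functions $u,v$ with
\[
W_{u(z)}=\{y:S(y,u(z),v(z),z)\},\quad
W_{v(z)}=\{y:T(y,u(z),v(z),z)\}.
\]
\end{itemize}

\section{Effective inseparability and order-preserving maps}

In this section $L$ is a fixed e.i.\ pre-lattice. The first lemma supplies
the coefficients. Note that $A$ and $B$ may overlap.

\begin{lemma}\label{lem:coefficients}
From indices of c.e.\ sets $A,B$ one can compute an index of a total
computable function $c$ such that, for every $z\in A\cup B$,
\[
\bigl(z\in A \text{ and } c(z)\equiv_L 1_L\bigr)
\quad\text{or}\quad
\bigl(z\in B \text{ and } c(z)\equiv_L 0_L\bigr).
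\]
\end{lemma}

\begin{proof}
By the Reduction Principle we may assume that $A$ and $B$ are disjoint. Let
$p$ be productive for $[0_L]_L,[1_L]_L$. The Double Recursion Theorem gives
computable $u,v$ such that, writing $c(z)$ for the possibly undefined value
$p(u(z),v(z))$,
\begin{align*}
W_{u(z)}&=[0_L]_L\cup\{y: z\in A \text{ and } c(z)\mathord{\downarrow}=y\},\\
W_{v(z)}&=[1_L]_L\cup\{y: z\in B \text{ and } c(z)\mathord{\downarrow}=y\}.
\end{align*}
If $c(z)$ were undefined, these sets would be $[0_L]_L$ and $[1_L]_L$, and
productivity would make it defined. So $c$ is total. If $z\in A$, then
$c(z)\in W_{u(z)}$, so by productivity the sets
$W_{u(z)}=[0_L]_L\cup\{c(z)\}$ and $W_{v(z)}=[1_L]_L$ intersect. Hence
$c(z)\equiv_L 1_L$. Symmetrically, $z\in B$ gives $c(z)\equiv_L 0_L$.
\end{proof}

Regard $W_e$ as the set of edges of a directed graph on $\omega$, and write
$x\leq_e y$ if this graph has a path, possibly of length zero, from $x$ to
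$y$. Thus $\leq_e$ is a pre-order, c.e.\ uniformly in $e$.

\begin{lemma}\label{lem:monotone}
There are total functions $f_e$, computable uniformly in $e$, such that
$f_e(0)=0_L$, $f_e(1)=1_L$, and, provided $1\nleq_e 0$,
\[
(\forall x,y)\,[\,x\leq_e y\;\Rightarrow\; f_e(x)\leq_L f_e(y)\,].
\]
\end{lemma}

\begin{proof}
Let $U$ range over the nonempty subsets of $\{0,\dots,n-1\}$. Apply
Lemma~\ref{lem:coefficients} to the c.e.\ sets
\begin{align*}
A&=\{(U,n): i\leq_e n \text{ for some } i\in U\},\\
B&=\{(U,n): n\leq_e j \text{ for some } j<n \text{ with } j\notin U\}
\end{align*}
to obtain $c$. Define $f=f_e$ by $f(0)=0_L$, $f(1)=1_L$ and, for $n\geq2$,
\[
f(n)=\bigvee_U t(U,n),\qquad\text{where}\quad
t(U,n)=c(U,n)\wedge\bigwedge_{i\in U}f(i).
\]
This function is total and computable uniformly in $e$.

Assume $1\nleq_e0$. We show by induction on $n\geq 1$ that $f$ preserves
order on $\{0,\dots,n\}$. For $n=1$ this holds because $0_L\leq_L1_L$ and
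$1\nleq_e0$. Let $n\geq2$ and $k<n$.

\smallskip
\emph{Case 1: $k\leq_e n$.} Put $U=\{i<n:k\leq_e i\}$. Since $k\in U$, we
have $(U,n)\in A$. Also $(U,n)\notin B$, because $n\leq_e j$ implies
$k\leq_e j$. Hence $c(U,n)\equiv_L1_L$. By induction $f(k)\leq_L f(i)$ for
every $i\in U$, and so $f(k)\leq_L t(U,n)\leq_L f(n)$.

\smallskip
\emph{Case 2: $n\leq_e k$.} We need $t(U,n)\leq_L f(k)$ for every $U$. This
is clear if $k\in U$. If $k\notin U$, then $(U,n)\in B$, so either
$c(U,n)\equiv_L0_L$ or $(U,n)\in A$. In the first event $t(U,n)\equiv_L0_L$.
In the second, some $i\in U$ satisfies $i\leq_e n\leq_e k$, and by induction
$t(U,n)\leq_L f(i)\leq_L f(k)$.
\end{proof}

\section{Universality of e.i.\ pre-lattices}

The numbers $0$ and $1$ will now be held in reserve, outside the pre-order
that we wish to reduce.

\begin{thm}[Andrews and Sorbi]\label{thm:main}
For every e.i.\ pre-lattice $L$, the pre-order $\leq_L$ is universal.
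\end{thm}

\begin{proof}
Let $R$ be a c.e.\ pre-order. Renaming $x$ as $x+2$, we take its domain to be
$\{2,3,\dots\}$. Let $R_s$ be the finite set of pairs enumerated into $R$
within $s$ steps, and let the functions $f_e$ be as in
Lemma~\ref{lem:monotone}. By the Recursion Theorem there is an $e$ for which
$W_e$ is enumerated as follows.

\smallskip
\emph{Stage $s$.} Put the pairs of $R_s$ into $W_e$. Check whether there are
$x,y\in\{2,\dots,s\}$ such that $f_e(x)\leq_L f_e(y)$ is enumerated within
$s$ steps, but $R_s$ has no path from $x$ to $y$. If so, take the first such
$x,y$, put $(1,x)$ and $(y,0)$ into $W_e$, and stop the enumeration.
\smallskip

Suppose that we stop at stage $s$, so that $W_e=R_s\cup\{(1,x),(y,0)\}$. The
only edge leaving $1$ goes to $x$, the only edge entering $0$ comes from $y$,
and $R_s$ has no path from $x$ to $y$. Therefore $1\nleq_e0$, and
Lemma~\ref{lem:monotone} applies. It gives
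\[
1_L=f_e(1)\leq_L f_e(x)\leq_L f_e(y)\leq_L f_e(0)=0_L,
\]
a contradiction.

So we never stop, and $W_e=R$. Again $1\nleq_e0$, so by
Lemma~\ref{lem:monotone}, $x\rel{R}y$ implies $f_e(x)\leq_L f_e(y)$.
Conversely, suppose that $x,y\geq2$ and $f_e(x)\leq_L f_e(y)$. Since we never
stop, $R_s$ has a path from $x$ to $y$ for all large $s$, and hence
$x\rel{R}y$. Thus $f_e$ reduces $R$ to $\leq_L$.
\end{proof}

\section{Local universality}\label{sct:local}

The theorem passes to intervals through the map $x\mapsto a\vee(b\wedge x)$,
which is also used for this purpose in~\cite{AS}. We write
$[a,b]_L=\{x:a\leq_L x\leq_L b\}$, and $a<_Lb$ means that $a\leq_Lb$ and
$b\nleq_La$.

\begin{cory}\label{cor:local}
Let $L$ be a c.e.\ pre-lattice, not necessarily bounded. Suppose that
$a_0\leq_L a<_L b\leq_L b_0$ and that $[a_0]_L,[b_0]_L$ are e.i. Then every
c.e.\ pre-order has a reduction to $\leq_L$ with range contained in
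$[a,b]_L$. In particular, this holds for all $a<_Lb$ in an e.i.\ pre-lattice.
\end{cory}

\begin{proof}
The function $\pi(x)=a\vee(b\wedge x)$ respects $\equiv_L$, takes its values
in $[a,b]_L$, and fixes the members of this interval up to $\equiv_L$. Define
$M$ on $\omega$ by letting $x\leq_My$ if $\pi(x)\leq_L\pi(y)$, and
\[
x\wedge_My=\pi(x)\wedge\pi(y),\quad
x\vee_My=\pi(x)\vee\pi(y),\quad
0_M=a_0,\quad 1_M=b_0.
\]
The interval is closed under $\wedge$ and $\vee$, and we have
$\pi(a_0)\equiv_La$ and $\pi(b_0)\equiv_Lb$. So $M$ is a bounded c.e.\
pre-lattice in which $[0_M]_M$ and $[1_M]_M$ are disjoint. These classes
contain $[a_0]_L$ and $[b_0]_L$ respectively, so a productive function for
the latter pair is productive for the former, and $M$ is e.i. By
Theorem~\ref{thm:main}, any given c.e.\ pre-order has a reduction $f$ to
$\leq_M$, and $\pi\circ f$ is as required.
\end{proof}

\begin{rem}
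Every step above is uniform. For a fixed $L$, an index of the reduction can
therefore be computed from $a_0,a,b,b_0$, an index of the productive
function, and a c.e.\ index of the pre-order.
\end{rem}

\end{document}
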